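\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,times,amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\rr}{\mathbb R}\newcommand{\zz}{\mathbb Z}\newcommand{\EE}{\mathbb E}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cG}{\mathcal G}
\newcommand{\e}{\mathrm e}\renewcommand{\d}{\mathrm d}\renewcommand{\i}{\mathrm i}
\newcommand{\tr}{\operatorname{tr}}\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\bk}{\mathbf k}\newcommand{\fa}{\mathfrak a}\newcommand{\fh}{\mathfrak h}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\step}[1]{\smallskip\noindent{\it #1}}
\newcommand{\prt}[1]{\smallskip\noindent{\bf #1}}

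\begin{document}
\title{\bf Entropic fluctuations in harmonic crystals\\ with an anharmonic junction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\noindent{\bf Abstract.} We study a finite anharmonic system that connects infinite harmonic crystals at different temperatures. The dynamics is Hamiltonian, with no added noise. We prove a global large deviation principle for the entropy production, with the Evans--Searles symmetry on the whole line, and we show that the mean entropy production is strictly positive. Under a further decay condition, the system converges to a mixing non-equilibrium steady state, in which a global large deviation principle also holds. The anharmonic force is bounded, but it is not a small perturbation: its strength is restricted only by the frequencies that the reservoirs fail to excite.
\end{quote}

\tableofcontents

\section{Introduction}

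In this paper we prove the fluctuation theorem, and construct the non-equilibrium steady state (NESS), for a class of nonlinear Hamiltonian lattice systems. The equation of motion is
\begin{equation}\label{eom}
\frac{\d}{\d t}x_t=\cL\bigl(x_t+Q\nabla W(Q^*x_t)\bigr),
\end{equation}
where $\cL$ generates the dynamics of an infinite harmonic crystal, $q=Q^*x\in\rr^N$ collects the positions of finitely many particles (the junction), and $W$ is an anharmonic potential with bounded gradient. The only randomness is in the initial condition, which is Gaussian and assigns different temperatures to different parts of the crystal. For $W=0$ this is a Gaussian dynamical system in the sense of Jak\v si\'c, Pillet and Shirikyan~\cite{JPS1}, who obtained its NESS and its large deviation functionals by explicit computation.

We show that the NESS, the positivity of entropy production and the global fluctuation theorem persist for anharmonicities far beyond the reach of perturbation theory. The main hypothesis is a non-resonance condition. For a single anharmonic particle, it says that no harmonic system obtained by replacing $W$ with $aq^2/2$, $|a|\le\sup|W''|$, has a mode localized at the junction. The results are stated in an abstract setting and applied to two models. The first is an anharmonic molecule between two $d$-dimensional crystals, where the anharmonic force may be arbitrarily large compared with the damping. The second is a chain of any length, with any smooth bounded anharmonic pinning force, between two Rubin baths with a sufficiently wide phonon band.

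The fluctuation relations go back to~\cite{ES,GC}; see~\cite{JPR,CJPS} for reviews. Steady states of infinite harmonic lattices were constructed in~\cite{RG,SL}. For anharmonic chains, the NESS and a local fluctuation theorem were obtained in~\cite{EPR,RT}, using wave reservoirs chosen so that the reduced dynamics is a Markov diffusion. Global large deviations for an unbounded entropy production were proved for harmonic networks in~\cite{JPS2}, where the nonlinear case is singled out as an open problem, and recently for non-degenerate diffusions in~\cite{Ge}. The ergodic theory of non-Markovian forcing in~\cite{HO,KS2} requires the future of the noise to be non-degenerate given its past. None of this applies to a crystal. Its phonon spectrum is bounded, so the force it exerts is an entire function of time and is determined by its past. Moreover, a nonlinear junction can trap energy in localized modes~\cite{DW}. Small anharmonic perturbations of infinite harmonic systems have been treated by Dyson expansions~\cite{Ma,FL}, which need the anharmonicity to be weaker than the damping. To our knowledge, neither the convergence to a NESS nor the fluctuation theorem was known for a nonlinear junction between crystals outside that regime.

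The proofs use a non-causal change of variables in the space of initial data. It absorbs the part of the nonlinear force that lies in the phonon band, and turns the equation of motion into a contraction. The price is a density, whose logarithm is a quasi-local functional of the path. The change of variables is of Ramer--Kusuoka type~\cite{Ra,Ku}. The idea of slaving the unforced modes to the forced ones comes from the theory of randomly forced PDEs~\cite{KS1,EMS,BKL}; here it is applied to time frequencies. To prove loss of memory, we restart the junction at a random time and use a second moment estimate. The threshold in that estimate is analogous to those for $g$-measures~\cite{JO} and $1/r^2$ models~\cite{AN}. The affine parts of the rate functions arise as in the Gaussian case~\cite{BD,JPS1}.

We do not treat unbounded anharmonic forces or junctions that violate the non-resonance condition. We also do not prove a central limit theorem, or that the rate functions have only one zero. For one-dimensional crystals, our construction of the NESS needs an additional smallness condition at the band edges; the fluctuation theorem in the reference state does not.

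Section~\ref{s2} describes the model and states the results. Section~\ref{s3} contains the two examples, and Section~\ref{s4} the proofs.

\section{The model and results}\label{s2}

\subsection{Anharmonic perturbations of Gaussian dynamical systems}

Let $\cK$ be a real separable Hilbert space, $\cL=-\cL^*$ a bounded operator on $\cK$, and $Q:\rr^N\to\cK$ a linear map. We use coordinates in which the harmonic energy is $\frac12\|x\|^2$, so that \eqref{eom} is generated by the Hamiltonian $\frac12\|x\|^2+W(Q^*x)$. We write $U=\nabla W$ and assume:
\begin{quote}
{\bf (H1)} $W\in C^4(\rr^N)$, and its derivatives of orders one to four are bounded.
\end{quote}
The reference state $\omega$ is the centered Gaussian measure with a bounded covariance $D\ge m>0$. A typical $x$ has infinite energy, and we regard it as the family of jointly Gaussian variables $(\phi,x)$, $\phi\in\cK$. The solution of \eqref{eom} with initial condition $x$ is
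\begin{equation}\label{duhamel}
x_t=\e^{t\cL}x+\int_0^t\e^{(t-s)\cL}\cL Q\,U(q(s))\,\d s ,
\end{equation}
where $q$ is the unique solution of the Volterra equation
\begin{equation}\label{volterra}
q(t)=Q^*\e^{t\cL}x-\int_0^tG(t-s)U(q(s))\,\d s .
\end{equation}
Here $K(t)=Q^*\e^{t\cL}Q$ is the equilibrium correlation function of the harmonic junction, and $G=-1_{\rr_+}\dot K$ is its response function. We assume time reversal invariance:
\begin{quote}
{\bf (H2)} There is an orthogonal involution $\vartheta$ of $\cK$ with $\vartheta\cL=-\cL\vartheta$, $\vartheta D=D\vartheta$ and $\vartheta Q=Q$.
\end{quote}

\subsection{Entropy production observable}

The entropy production observable is the derivative of $\frac12(x,D^{-1}x)$ along the flow:
\begin{equation}\label{sigma}
\sigma(x)=(x,\varsigma x)+\bigl(x,D^{-1}\cL Q\,U(Q^*x)\bigr),\qquad
\varsigma=\tfrac12(D^{-1}\cL-\cL D^{-1}).
\end{equation}
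For $W=0$ this is the observable of~\cite{JPS1}. In our examples it is the rate of change of $\sum_sH_s/T_s$, where $H_s$ and $T_s$ are the harmonic energy and the initial temperature of the part $s$ of the system. We set
\[
\sigma_s=\sigma(x_s),\qquad S_t=\int_0^t\sigma_s\,\d s,\qquad e_t(\alpha)=\log\omega(\e^{-\alpha S_t}).
\]
The next hypothesis expresses local coupling and dispersion.
\begin{quote}
{\bf (H3)} The operator $\varsigma$ has finite rank. There is a dense subspace $\cK_0\supset\operatorname{Ran}Q$, invariant under $\cL$, $D$ and $D^{-1}$, such that $t\mapsto(\phi,\e^{t\cL}\psi)$ is integrable for all $\phi,\psi\in\cK_0$.
\end{quote}

\begin{proposition}\label{basic}
Suppose that {\rm(H1)--(H3)} hold. Then:
\begin{enumerate}[\rm(1)]
\item The operators $D_t=\e^{t\cL}D\e^{-t\cL}$ have strong limits $D_\pm$ as $t\to\pm\infty$, and $D_-=\vartheta D_+\vartheta$.
\item $e_t(\alpha)=e_t(1-\alpha)$ for all $t>0$ and $\alpha\in\rr$.
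\end{enumerate}
\end{proposition}

The operator $D_+$ is the covariance of the NESS of the harmonic system. If that state has non-zero entropy production, then $D_+\ne D_-$.

We write $\hat f(\nu)=\int\e^{\i\nu t}f(t)\d t$. The functions $\hat G$ and $\hat K$ are continuous, and $\Ima\hat G(\nu)=\frac\nu2\hat K(\nu)$. The range of $\hat K(\nu)$ consists of the displacements of the junction that phonons of frequency $\nu$ can excite. Our main hypothesis is the following non-resonance condition.
\begin{quote}
{\bf (H4)} There is a Euclidean norm on $\rr^N$, with associated matrix norm $\|\cdot\|_*$, such that for every $\nu\in\rr$
\[
\kappa\,\inf_{M}\|\hat G(\nu)-\hat K(\nu)M\|_*<1,\qquad\text{where }\ \kappa=\sup_q\|\nabla^2W(q)\|_* ,
\]
and the infimum is over all complex $N\times N$ matrices.
\end{quote}

\noindent{\bf Remark.} The condition is empty at every frequency where $\hat K(\nu)$ is invertible. By contrast, the standard contraction argument for \eqref{volterra} needs $\kappa\|\hat G(\nu)\|_*<1$ at all frequencies, including the resonances. If $N=1$, then $\hat G(\nu)$ is real wherever $\hat K(\nu)=0$, and (H4) says that $1+a\hat G$ has no real zero for $|a|\le\kappa$. Such a zero corresponds to a localized mode, or a threshold resonance, of the harmonic system with $W=aq^2/2$.

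\begin{theorem}\label{positivity}
Suppose that {\rm(H1)--(H4)} hold and $D_+\ne D_-$. Then $\liminf_{t\to\infty}t^{-1}\omega(S_t)>0$.
\end{theorem}

\subsection{Non-equilibrium steady state}

Since $\hat G$ vanishes at infinity, (H4) and a partition of unity give a smooth compactly supported matrix function $M(\nu)=\overline{M(-\nu)}$ such that the real kernels $R$ and $\Xi$ defined by
\begin{equation}\label{RXi}
\hat R=\hat G-\hat KM,\quad\hat\Xi=M^*\hat KM\qquad\text{satisfy}\qquad\kappa\sup_\nu\|\hat R(\nu)\|_*<1 .
\end{equation}
We fix such an $M$. Let $\cA$ be the space of functions on $\rr$ with $\|f\|_\cA=\sum_{n\in\zz}\sup_{[n,n+1)}|f|<\infty$. Note that $L^1*\cA\subset\cA$. The functions in (H3) have integrable derivatives, so they belong to $\cA$, and so do $G$, $R$ and $\Xi$. Set
\[
\fa=\limsup_{t\to\infty}\sqrt t\int_t^\infty|G(s)|\,\d s .
\]
\begin{quote}
{\bf (H5)} Either $\fa=0$ or, more generally, $\fa^2(1+m^{-1}\|\Xi\|_\cA)<\eps_0$.
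\end{quote}
Here $\eps_0=1/(8C_0)$, with $C_0$ the constant of Lemma~\ref{main}. It depends only on $W$, on the norm in (H4) and on $R$, and it is locally uniform in $R\in\cA$.

An \emph{observable} is a continuous, polynomially bounded function $F$ of finitely many variables $(\phi_i,x_{s_i})$, $\phi_i\in\cK_0$. We denote by $F_t$ its translate by time $t$.

\begin{theorem}\label{ness}
Suppose that {\rm(H1)--(H5)} hold. Then there is a stationary process $\{(\phi,x_t):\phi\in\cK_0,\,t\in\rr\}$ that solves \eqref{eom} and whose law $\omega_+$ has the following properties.
\begin{enumerate}[\rm(1)]
\item $\lim_{t\to\infty}\omega(F_t)=\omega_+(F)$ for every observable $F$. If $F$ is bounded, the same holds with $\omega$ replaced by any probability measure $\omega'\ll\omega$.
\item $\omega_+$ is mixing: $\lim_{t\to\infty}\omega_+(F'F_t)=\omega_+(F')\omega_+(F)$ for all observables $F,F'$.
\item $S_t/t\to\omega_+(\sigma)$ in $L^2(\omega)$ and $\omega_+$-almost surely. If $D_+\ne D_-$, then $\omega_+(\sigma)>0$.
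\end{enumerate}
\end{theorem}

\subsection{Entropic fluctuations with respect to the reference state}

We call an operator strictly positive if it is bounded below by a positive constant. Let $J$ be the set of $\alpha\in\rr$ for which both
\begin{equation}\label{defJ}
(1-\alpha)D^{-1}+\alpha D_-^{-1}\qquad\text{and}\qquad(1-\alpha)D_+^{-1}+\alpha D^{-1}
\end{equation}
are strictly positive. It is an open interval containing $[0,1]$. By (H2) it is symmetric about $\frac12$.

\begin{theorem}\label{ES}
Suppose that {\rm(H1)--(H4)} hold and $D_+\ne D_-$. Then:
\begin{enumerate}[\rm(1)]
\item For $\alpha\in J$ the limit $e(\alpha)=\lim_{t\to\infty}t^{-1}e_t(\alpha)$ exists. It is finite and convex, and $e(\alpha)=e(1-\alpha)$.
\item The global Large Deviation Principle holds with the finite convex rate function
\[
I(s)=\sup_{\alpha\in J}\bigl(-\alpha s-e(\alpha)\bigr).
\]
That is, for every open set $O\subset\rr$,
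\[
\lim_{t\to\infty}\frac1t\log\omega\bigl(S_t/t\in O\bigr)=-\inf_{s\in O}I(s),
\]
and the corresponding upper bound holds for closed sets.
\item $I(-s)=I(s)+s$ for all $s\in\rr$.
\end{enumerate}
\end{theorem}

\noindent{\bf Remark.} The function $e$ need not be steep at the ends of $J$, and we do not know that it is differentiable. Part (2) therefore does not follow from the G\"artner--Ellis theorem. In~\cite{JPS1}, under weaker assumptions on the linear flow, the global principle for $W=0$ was obtained along subsequences of times. Under (H3) no subsequence is needed.

\subsection{Entropic fluctuations with respect to the NESS}

Let $J_+\ni0$ be the open interval defined as $J$, with the first operator in \eqref{defJ} replaced by $D_+^{-1}+\alpha(D_-^{-1}-D^{-1})$.

\begin{theorem}\label{GC}
Suppose that {\rm(H1)--(H5)} hold and $D_+\ne D_-$. Then $e$ has a convex extension to $J\cup J_+$ such that, under $\omega_+$, the family $S_t/t$ satisfies the global Large Deviation Principle with the rate function
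\[
I_+(s)=\sup_{\alpha\in J_+}\bigl(-\alpha s-e(\alpha)\bigr).
\]
Both $I$ and $I_+$ vanish at $\omega_+(\sigma)$.
\end{theorem}

\noindent{\bf Remark.} We have $I_+(s)=I(s)$ whenever $-s$ is a slope of $e$ at a point of $J\cap J_+$. The asymptotic slopes of $I_+$ are determined by the ends of $J_+$, which do not depend on $W$. Hence the Gallavotti--Cohen relation $I_+(-s)=I_+(s)+s$ fails for large $s$ unless $J_+$ is symmetric about $\frac12$. Theorem~\ref{GC} is a nonlinear version of the extended fluctuation relations of~\cite{JPS1,JPS2}.

\section{Examples}\label{s3}

In both examples the reference state is the product of the harmonic Gibbs states of the left reservoir, the junction and the right reservoir, at temperatures $T_\ell,T_c,T_r>0$. The map $\vartheta$ reverses the momenta. By the Landauer formula~\cite{RG,SL}, the steady heat flux for $W=0$ is $T_\ell-T_r$ times the integral over the phonon band of $|\hat G_{1N}|^2$ against a positive weight. In both examples $\hat G_{1N}$ does not vanish in the band, so $D_+\ne D_-$ whenever $T_\ell\ne T_r$.

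We shall use the norm $\tn f=\|f\|_1+\sup_{t>0}\sqrt t\int_{|s|>t}|f(s)|\d s$. It satisfies $\tn{f*g}\le2\tn f\,\tn g$.

\subsection{A molecule between two crystals}

Each reservoir is a copy of the half-space $\{n\in\zz^d:n_1\ge1\}$, with Hamiltonian $H_s=\frac12\|p_s\|^2+\frac12(q_s,j_sq_s)$, $s=\ell,r$. Here $j_s=1-\Delta$ with Dirichlet boundary condition, and its spectrum is $[1,1+4d]$. The junction has $N=2$, and the total Hamiltonian is
\[
H_\ell+H_r+\tfrac12|p|^2+\tfrac12q\cdot j_cq+W(q)-\lambda(q_1q_{\ell,o}+q_2q_{r,o}),
\]
where $o$ is a boundary site and $\lambda\ne0$. The symmetric matrix $j_c$ is not diagonal, and its eigenvalues lie in $(1,1+4d)$, at distance $\varrho$ from the ends of this interval. For $d=1$ the reservoirs are those of~\cite[Section 3.2]{JPS1}.

\begin{proposition}
Suppose that {\rm(H1)} holds and $\sup\|\nabla^2W\|+\lambda^2<\varrho$. Then {\rm(H2)--(H4)} hold. Hypothesis {\rm(H5)} holds if $d\ge2$, and also if $d=1$ and $\lambda$ is small enough.
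\end{proposition}

Since $\sup\|\hat G\|$ is of order $\lambda^{-2}$, the contraction argument would require $\nabla^2W=O(\lambda^2)$.

\begin{proof}
Let $j$ be the matrix of the total harmonic potential energy. It is strictly positive because $\lambda^2<\varrho$. We take $x=(p,j^{1/2}q)$, with $p,q$ now running over all sites, and let $\cK_0$ consist of the rapidly decreasing sequences. Powers of a strictly positive operator of finite range have exponentially decaying matrix elements, so $\cK_0$ has the required invariance. Only the two coupling terms contribute to $\varsigma$, so it has finite rank.

Matrix elements of a free reservoir between rapidly decreasing sequences are oscillatory integrals over the torus with phase $(1+\sum_i(2-2\cos k_i))^{1/2}$. The critical points $k\in\{0,\pi\}^d$ are non-degenerate. The amplitude is smooth and, by the Dirichlet condition, vanishes at these points. By stationary phase, the matrix elements are $O(t^{-1-d/2})$.

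Eliminating the reservoirs gives
\[
\hat G(\nu)=\bigl(j_c-\nu^2-\lambda^2g(\nu)\bigr)^{-1},\qquad g(\nu)=\bigl(\delta_o,(j_\ell-(\nu+\i0)^2)^{-1}\delta_o\bigr).
\]
The function $g$ is an average over transverse momenta of half-line Green functions. Hence $|g|\le1$, and $\Ima g(\nu)\ne0$ exactly when $\nu^2\in(1,1+4d)$. For such $\nu$ the matrix $\hat K=2\lambda^2\nu^{-1}(\Ima g)\hat G\hat G^*$ is invertible. For all other real $\nu$ we have $\|\hat G(\nu)\|\le(\varrho-\lambda^2)^{-1}$. This proves (H4) with the standard norm.

The matrix $j_c-\nu^2-\lambda^2g(\nu)$ is thus invertible in the closed upper half-plane, and its product with $(1-\i\nu)^{-2}$ is the identity plus the Fourier transform of a function in $L^1(\rr_+)$. By the Paley--Wiener theorem~\cite[Section 2.4]{GLS}, $G$ and $\dot G$ are integrable. Every matrix element in (H3) is a sum of convolutions of these functions and of free matrix elements, which proves (H3). If $d\ge2$, the same argument works in $L^1(\rr_+,(1+t)^{1/2}\d t)$ and gives $\fa=0$.

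Let $d=1$, and fix $\kappa'\in(\kappa,\varrho)$. Choose even smooth functions $0\le\psi_0\le\psi\le1$, supported in the open band, such that $\psi_0=1$ near the points with $\nu^2\in\operatorname{sp}j_c$, and $\psi=1$ on the support of $\psi_0$ and wherever $\operatorname{dist}(\nu^2,\operatorname{sp}j_c)\le\kappa'$. Take $M=\psi\hat K^{-1}\hat G$. With $\hat r=(1-\psi_0)(j_c-\nu^2)^{-1}$ we have
\[
\hat\Xi=\frac{\nu\psi^2}{2\lambda^2\Ima g},\qquad\hat R=(1-\psi)\hat r\,(1-\lambda^2g\hat r)^{-1}.
\]
Thus $\|\Xi\|_\cA=O(\lambda^{-2})$. By the Neumann series, $R=R_0+O(\lambda^2)$ both in $\cA$ and in the norm $\tn\cdot$. Here $\hat R_0=(1-\psi)\hat r$, so $R_0$ decreases rapidly and $\kappa\sup\|\hat R_0\|<1$. Since $G-R$ is a Schwartz function, $\fa=O(\lambda^2)$. The left-hand side in (H5) is therefore $O(\lambda^2)$, while $\eps_0$ stays bounded away from zero.
\end{proof}

\subsection{A chain between two Rubin baths}

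The junction is a chain of $N\ge2$ oscillators with Hamiltonian $\frac12|p|^2+\frac12q\cdot j_cq+\sum_iW_i(q_i)$, where $j_c>0$ is tridiagonal with off-diagonal entries $-1$. To each of $q_1$ and $q_N$ we attach a semi-infinite unpinned chain with masses $2/\Omega$ and spring constants $\Omega/2$. Its phonon band is $[-\Omega,\Omega]$.

\begin{proposition}
For every $N$, $j_c$, all temperatures, and every $W=\sum_iW_i(q_i)$ satisfying {\rm(H1)}, Hypotheses {\rm(H2)--(H5)} hold for all sufficiently large $\Omega$.
\end{proposition}

In particular, the pinning potentials may have any finite number of wells, of any depth.

\begin{proof}
The coordinates $x$ are $(p,j_c^{1/2}q)$ and the normalized bond lengths and momenta of the baths, and $\cK_0$ consists of the finitely supported vectors. Then $D$ is a multiple of the identity on each of the three parts, and $\varsigma$ has finite rank. A free bath obeys $\dot v_n=\frac\Omega2(v_{n+1}-v_{n-1})$, $n\ge1$, with $v_0=0$. Its matrix elements are $O(t^{-3/2})$. Let $\Pi$ be the projection on the span of the first and last basis vectors $\delta_1,\delta_N$ of $\rr^N$. Eliminating the baths gives
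\[
\hat G_\Omega=\bigl(j_c-\nu^2-\i\nu\hat\gamma_\Omega\Pi\bigr)^{-1},\qquad
\hat K_\Omega=2(\operatorname{Re}\hat\gamma_\Omega)\,\hat G_\Omega\Pi\hat G_\Omega^*,\qquad
\gamma_\Omega(t)=1_{\rr_+}(t)\frac{J_1(\Omega t)}t ,
\]
where $J_1$ is the Bessel function. In the band, $\hat\gamma_\Omega(\nu)=\sqrt{1-\nu^2/\Omega^2}+\i\nu/\Omega$.

Define $G_\infty$ and $K_\infty$ by setting $\hat\gamma_\infty=1$. Then $G_\infty$ is the response function of a chain damped at its ends, and it decays exponentially. We have $G_\Omega=(1+E)^{-1}*G_\infty$ with $E=(\dot G_\infty*\gamma_\Omega-\dot G_\infty)\Pi$. Since $\gamma_\Omega$ is an approximate identity, $\|E\|_1\to0$ as $\Omega\to\infty$. Moreover $\int_t^\infty|E|\le C\e^{-t/C}+C(\Omega t)^{-1/2}$, so $\tn E\to0$. It follows that $G_\Omega$ and $\dot G_\Omega$ are integrable for large $\Omega$, which gives (H3) as before. It also follows that $G_\Omega\to G_\infty$ in $\cA$ and that $\fa\to0$.

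We now check (H4) for $\Omega=\infty$, using the norm $|q|_*^2=\sum_i\theta^{2i}q_i^2$ with $\theta$ large. The Hessian of $W$ is diagonal, so $\kappa$ does not depend on $\theta$. In an orthonormal basis for this norm, the matrix $\hat G_\infty^{-1}$ has subdiagonal $-\theta$, superdiagonal $-1/\theta$, and diagonal $-\nu^2-\i\nu\Pi+O(1)$. If $\nu^2\ge2\theta$, then $\|\hat G_\infty\|_*\le C/\theta$. If $\nu^2\le2\theta$, solve the last $N-1$ equations of $\hat G_\infty^{-1}q=f$ with $q_N=0$. This is a triangular system for $q_1,\dots,q_{N-1}$ with diagonal $-\theta$ and all entries $O(\theta)$, so $|q|_*\le C_N\theta^{-1}|f|_*$. The vector $q-\hat G_\infty f$ depends linearly on $f$ and is a multiple of $\hat G_\infty\delta_1\in\operatorname{Ran}\hat K_\infty$. Thus (H4) holds for $\theta$ large.

Fix $M$ as in \eqref{RXi} for $\Omega=\infty$. On the support of $M$, $\hat K_\Omega\to\hat K_\infty$ with all derivatives. Hence $R$ and $\Xi$ converge in $\cA$ as $\Omega\to\infty$. This gives (H4) for large $\Omega$, and (H5) follows from $\fa\to0$.
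\end{proof}

\section{Proofs}\label{s4}

Throughout this section, constants denoted by $C$ do not depend on $t$.

\subsection{Auxiliary lemmas}\label{aux}

Let $P$ be the orthogonal projection on a finite-dimensional subspace of $\cK_0$ that contains the ranges of $Q$, $\varsigma$ and $D^{-1}\cL Q$. We enlarge it when needed to accommodate a given observable. Set $(\cO x)(s)=P\e^{s\cL}x$. By (H3), $\cO\cO^*$ is the convolution with an integrable kernel, so $\cO:\cK\to L^2(\rr)$ is bounded. For a bounded real function $\mu$ on $\rr$ define
\[
B[\mu]=D^{-1}+2\cO^*\mu\varsigma\cO .
\]
Since $\frac{\d}{\d s}D_{-s}^{-1}=2\e^{-s\cL}\varsigma\e^{s\cL}$, we have for $t\ge0$
\begin{equation}\label{profiles}
D_{-t}^{-1}=B[1_{[0,t]}],\qquad \e^{t\cL}B[\mu]\e^{-t\cL}=B[\mu(t+\cdot)-1_{[-t,0]}].
\end{equation}
If $\mu_n\to\mu$ boundedly and pointwise, then $B[\mu_n]\to B[\mu]$ strongly. In particular, $D_{\pm t}^{-1}$ converge strongly to $D_+^{-1}=B[-1_{\rr_-}]$ and $D_-^{-1}=B[1_{\rr_+}]$, and these commute with $\cL$. When $B[\mu]$ is strictly positive, we write $C[\mu]=\cO B[\mu]^{-1}\cO^*$.

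\begin{lemma}\label{local}
The kernel of $C[0]$ is bounded by $g(s-s')$ for some $g\in\cA$. For every $c>0$ there is a function $\eps(r)$, tending to zero as $r\to\infty$, with the following properties whenever $B[\mu],B[\mu']\ge c$ and $|\mu|,|\mu'|\le1/c$.
\begin{enumerate}[\rm(1)]
\item $\|[\theta,C[\mu]]\|\le\eps(r)$ for every $2/r$-Lipschitz function $\theta$ with $|\theta|\le1$. In particular, $\|1_EC[\mu]1_{E'}\|\le\eps(r)$ if $\operatorname{dist}(E,E')\ge r$.
\item $\|1_E(C[\mu]-C[\mu'])\|\le\eps(r)$ if $\mu=\mu'$ on the $r$-neighborhood of $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel of $C[0]$ is $P\e^{(s-s')\cL}D_{s'}P$, and $D_{s'}=D+2\int_0^{s'}\e^{r\cL}D\varsigma D\e^{-r\cL}\d r$. The first claim follows from (H3). With the Schur test, it gives (1) for $\mu=0$. The resolvent identity yields
\begin{gather*}
C[\mu]-C[\mu']=-2C[\mu](\mu-\mu')\varsigma C[\mu'],\\
[\theta,C[\mu]]=(1-2C[\mu]\mu\varsigma)\,[\theta,C[0]]\,(1-2\mu\varsigma C[\mu]).
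\end{gather*}
The second formula gives (1) in general, and the first then gives (2).
\end{proof}

We treat Theorems~\ref{ES} and~\ref{GC} together. Let $(D^\sharp,J^\sharp,\mu^\sharp)$ be either $(D,J,0)$ or $(D_+,J_+,-1_{\rr_-})$, and set
\begin{gather*}
B_t(\alpha)=B[\mu^\sharp+\alpha1_{[0,t]}],\qquad B_{\rm in}(\alpha)=B[\mu^\sharp+\alpha1_{\rr_+}],\\
B_{\rm out}(\alpha)=(1-\alpha)D_+^{-1}+\alpha D^{-1},\qquad \bar B(\alpha)=B[\alpha-1_{\rr_-}]=(1-\alpha)D_+^{-1}+\alpha D_-^{-1}.
\end{gather*}
Thus $J^\sharp$ is the set where $B_{\rm in}$ and $B_{\rm out}$ are strictly positive. By \eqref{profiles}, as $t\to\infty$,
\begin{equation}\label{inout}
B_t\to B_{\rm in},\qquad\e^{t\cL}B_t\e^{-t\cL}\to B_{\rm out},\qquad\e^{t\cL}B_{\rm in}\e^{-t\cL}\to\bar B\qquad\text{strongly.}
\end{equation}
In particular, $\bar B(\alpha)$ is strictly positive on $J^\sharp$. The operator $D_-^{-1}-D_+^{-1}$ anticommutes with $\vartheta$. If it is non-zero, it has spectrum of both signs, and then $J^\sharp$ is bounded.

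\begin{lemma}\label{domain}
For $\alpha\in J^\sharp$ there is $c>0$ such that $B_t(\alpha)\ge c$ for all large $t$.
\end{lemma}

\begin{proof}
Write $B_t=\bar B+\Delta_1+\Delta_2$, where $\Delta_1=2\cO^*(\mu^\sharp+1-\alpha)1_{\rr_-}\varsigma\cO$ and $\Delta_2=-2\alpha\cO^*1_{(t,\infty)}\varsigma\cO$. Then $\bar B+\Delta_1=B_{\rm in}$ and $\bar B+\Delta_2=\e^{-t\cL}B_{\rm out}\e^{t\cL}$. Hence the operators $A_i=\bar B^{-1/2}\Delta_i\bar B^{-1/2}$ are bounded below by $-1+2c'$, for some $c'\in(0,\frac12)$ independent of $t$. By Lemma~\ref{local}(1), $\|A_1A_2\|\to0$. Therefore $f(A_1+A_2)-f(A_1)-f(A_2)\to0$ in norm for every polynomial $f$ with $f(0)=0$, and by approximation for every such continuous $f$. Choose $f=1$ on $(-\infty,-1+c']$ and $f=0$ on $[-1+2c',\infty)$. This gives $A_1+A_2\ge-1+c'$ for large $t$.
\end{proof}

We shall use two elementary probabilistic facts. Let $\zeta$ be a centered Gaussian process whose covariance operator on $L^2$ has norm at most $v$, and let $h\ge0$ be deterministic. The functional $\int h|\zeta|$ is $\sqrt v\|h\|_2$-Lipschitz in the Cameron--Martin norm, so Gaussian concentration gives
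\begin{equation}\label{gauss}
\log\EE\exp\int h|\zeta|\le\EE\int h|\zeta|+\frac v2\|h\|_2^2 .
\end{equation}

\begin{lemma}\label{holder}
If $\log\EE\,\e^{\pm3\Psi}\le C_1t$ and $\log\EE\,\e^{\lambda|\Delta|}\le\eps t$ for some $\lambda\ge2$, then
\[
\bigl|\log\EE\,\e^{\Psi+\Delta}-\log\EE\,\e^\Psi\bigr|\le(5C_1/\lambda+\eps)t .
\]
\end{lemma}

\begin{proof}
The convex function $f(p)=\log\EE\,\e^{p\Psi}$ satisfies $|f|\le C_1t$ on $[-3,3]$, so it is $2C_1t$-Lipschitz on $[-2,2]$. With $p=\lambda/(\lambda-1)$, H\"older's inequality gives $pf(1/p)-\eps t\le\log\EE\,\e^{\Psi+\Delta}\le f(p)/p+\eps t$.
\end{proof}

\subsection{A non-causal change of variables}\label{change}

In this subsection $x$ is any Gaussian field with mean in $\cK$ and bounded covariance at least $\tau>0$. We write $x=x^0+x^1$, where the two terms are independent and $x^1$ is centered with covariance $\tau$. We work on a time interval $[0,t]$, extend functions by zero outside it, and identify kernels with integral operators on it.

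Let $\beta$ be the real Schwartz function with $\hat\beta=M$, and define
\[
b=\int_\rr\e^{-s\cL}Q\beta(s)\,\d s,\qquad\cB u=\int_0^t\e^{-s\cL}b\,u(s)\,\d s,\qquad\Gamma(s)=Q^*\e^{s\cL}b .
\]
Then $R=G-\Gamma$, $\Xi(s)=b^*\e^{s\cL}b$ and $\|\cB u\|^2=\langle u,\Xi*u\rangle$. We also set
\[
Y=\cO x,\qquad X=Q^*Y,\qquad Z(s)=\tau^{-1}b^*\e^{s\cL}x^1,\qquad v=\tau^{-1}\|\Xi\|_\cA .
\]
The process $Z$ is centered and Gaussian, with covariance $\tau^{-1}\Xi$.

We need modifications of \eqref{volterra} in which the force is switched off on some intervals and part of the memory is erased. Fix $\ell_0\ge1$ so large that $\|G1_{[\ell_0,\infty)}\|_\cA$ is less than $1$ and less than a small number, depending only on $\kappa$ and $R$, that is specified below. A pair $\pi=(\eta,V)$, consisting of a real function and a kernel, is \emph{admissible} if
\[
|\eta|\le1,\qquad|V(s,s')|\le2|G(s-s')|1_{\{s-s'\ge\ell_0\}} .
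\]
Admissible pairs form a convex set. For such a pair let $R_\pi=R\eta-V$, and consider the two equations
\begin{equation}\label{two}
q=X-(G\eta-V)U(q),\qquad\qquad\bar q=X-R_\pi U(\bar q).
\end{equation}
The first is a Volterra equation, and it is \eqref{volterra} when $\pi=(1,0)$. The second is not causal. By \eqref{RXi}, and by our choice of $\ell_0$, $\kappa\|R_\pi\|$ is at most a constant less than one, where the operator norm is taken in $L^2$ with the norm of (H4). The second equation is therefore a contraction, and it has a unique solution, which is bounded. We write
\[
u=\eta U(q),\qquad\bar u=\eta U(\bar q),\qquad a(s)=\nabla^2W(\bar q(s)).
\]

\begin{lemma}\label{density}
For every admissible $\pi$ and every measurable $F\ge0$,
\[
\EE\,F(x^0,x^1,q)=\EE\bigl[\rho_\pi\,F(x^0,x^1+\cB\bar u,\bar q)\bigr],
\]
where, with $\det_2$ the regularized determinant~\cite[Chapter 9]{Si},
\begin{equation}\label{rho}
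\log\rho_\pi=-\langle Z,\bar u\rangle-\frac1{2\tau}\langle\bar u,\Xi*\bar u\rangle+\int_0^t\eta\,\tr(\Gamma(0)a)\,\d s-\log\det\nolimits_2(1+R_\pi a).
\end{equation}
In particular, $\EE\rho_\pi=1$.
\end{lemma}

\begin{proof}
Let $\Pi_n\uparrow1$ be orthogonal projections of finite rank on $\cK$. Replace $\cB$ by $\Pi_n\cB$, and $\Gamma(s-s')$ by $\Gamma_n(s,s')=Q^*\e^{s\cL}\Pi_n\e^{-s'\cL}b$, so that $R_\pi$ becomes $R_n=(G-\Gamma_n)\eta-V$. Since $\Gamma_n\to\Gamma$ uniformly on $[0,t]^2$, the second equation in \eqref{two} is still a contraction for large $n$.

Fix $x^0$ and $(1-\Pi_n)x^1$, and consider the map $x^1\mapsto x^1+\Pi_n\cB\bar u$ of the remaining finitely many variables. It changes $X$ into $X+\Gamma_n\bar u$, so $\bar q$ solves the Volterra equation at the image point. By uniqueness for both equations, the map is a $C^1$ bijection with inverse $x^1\mapsto x^1-\Pi_n\cB u$. Its Jacobian is
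\[
\det\bigl(1+\Gamma_n\eta a(1+R_na)^{-1}\bigr)=\frac{\det_2\bigl(1+(G\eta-V)a\bigr)}{\det_2(1+R_na)}\,\e^{\tr(\Gamma_n\eta a)} .
\]
The numerator equals $1$, because a Volterra operator with bounded kernel has no non-zero eigenvalue. The denominator is positive, because $R_na$ is a real strict contraction. The finite-dimensional change of variables formula now gives the assertion for each large $n$. Its first two terms come from the ratio of the Gaussian densities.

As $n\to\infty$, all the terms converge in probability. The densities are bounded by $C_t\exp(C\|Z_n\|_1)$, where $Z_n(s)=\tau^{-1}b^*\e^{s\cL}\Pi_nx^1$, so they are uniformly integrable. This proves the formula for bounded continuous cylinder functions, and hence in general.
\end{proof}

We refer to the right-hand side in Lemma~\ref{density} as the \emph{new variables}. Set $\Gamma_P(s)=P\e^{s\cL}b$ and $H(s)=1_{\rr_+}(s)P\e^{s\cL}\cL Q$; both are in $\cA$. The harmonic path $Y$ and the anharmonic path $Px_s=(Y+H*u)(s)$ are expressed in the new variables as
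\begin{equation}\label{paths}
Y+\Gamma_P*\bar u\qquad\text{and}\qquad Y+(\Gamma_P+H)*\bar u .
\end{equation}
Under the probability measure with density $\rho_\pi$, the processes $Y$ and $Z$ differ from processes with their original Gaussian law by at most $C$ and $Cv$, respectively.

The next lemma is a version of Wiener's lemma, proved by the commutator argument of~\cite{Sj}.

\begin{lemma}\label{green}
There is $k\in\cA$ such that, for all $t$, all admissible $\pi$ and all matrix functions $a$ with $\|a\|_*\le\kappa$, the kernel of $\cG=(1+R_\pi a)^{-1}R_\pi$ is bounded by $k(s-s')$. The norm $\|k\|_\cA$ is bounded in terms of $\kappa$, the norm in {\rm(H4)} and $R$, locally uniformly in $R\in\cA$.
\end{lemma}

\begin{proof}
The kernel of $R_\pi$ is bounded by $r(s-s')$, where $r=|R|+2|G|1_{[\ell_0,\infty)}$. Partition $\rr$ into intervals $E_j$ of length $L$. Let $\theta_j$ equal $1$ on $E_j$ and decrease linearly to $0$ on the two adjacent intervals. If $(1+R_\pi a)y=f$, then $(1+R_\pi a)\theta_jy=\theta_jf+[R_\pi,\theta_j]ay$. By the Schur test,
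\[
\|1_{E_j}y\|_2\le C\|\theta_jf\|_2+\sum_i\eps_{j-i}\|1_{E_i}y\|_2,\qquad\sum_i\eps_i\le C\int r(s)\min(1,|s|/L)\,\d s .
\]
Choose $L$ so that the contribution of $|R|$ to the last bound is at most $\frac14$. The choice of $\ell_0$ ensures the same for the contribution of $G$. Iterating, we get $\|1_{E_j}y\|_2\le\sum_ip_{j-i}\|1_{E_i}f\|_2$ with $\sum_ip_i\le C$. Since $\cG=R_\pi-R_\pi a(1+R_\pi a)^{-1}R_\pi$, we obtain
\[
|\cG(s,s')|\le r(s-s')+C\sum_{i,j}\|r(s-\cdot)\|_{L^2(E_j)}\,p_{j-i}\,\|r(\cdot-s')\|_{L^2(E_i)} .
\]
As $r\in\cA$, the lemma follows.
\end{proof}

We write $\rho=\rho_{(1,0)}$. A \emph{perturbation} is a deterministic triple $\delta=(h,\delta\eta,\delta V)$ with $h\in\cK$. Let $\rho^\delta$ be the density of $x^1+h$ when $x$ has density $\rho_\pi$, $\pi=(1+\delta\eta,\delta V)$:
\[
\rho^\delta(x^0,x^1)=\rho_\pi(x^0,x^1-h)\exp\bigl(\tau^{-1}(h,x^1)-\|h\|^2/2\tau\bigr).
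\]
The \emph{weight} of $\delta$ is the function on $[0,t]$ given by
\[
w(s)=|Q^*\e^{s\cL}h|+\tau^{-1}|b^*\e^{s\cL}h|+|\delta\eta(s)|+\int_0^t\bigl(|\delta V(s,s')|+|\delta V(s',s)|\bigr)\d s' .
\]
The following lemma is the basis of all the proofs.

\begin{lemma}\label{main}
There is an even positive measure $\bk$ on $\rr$, independent of $t$ and of mass at most $C_0(1+v)$, with the following properties. Let $\delta,\delta'$ be perturbations with weights $w,w'\le w_\infty$, such that the pairs associated with $\delta$, $\delta'$ and $\delta+\delta'$ are admissible.
\begin{enumerate}[\rm(1)]
\item Replacing $x^1$ by $x^1-h$ and $(1,0)$ by $(1+\delta\eta,\delta V)$ changes $\bar u$ pointwise by at most $\bk*w$. If $h=0$, then $|\log\rho^\delta-\log\rho|\le\int_0^t(\bk*w)(1+|Z|)\,\d s$.
\item $\log\EE\bigl[\rho^\delta\rho^{\delta'}/\rho\bigr]\le\tau^{-1}(h,h')+(1+w_\infty)^2\langle w,\bk*w'\rangle$.
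\end{enumerate}
The constant $C_0$ depends only on $W$, the norm in {\rm(H4)} and $R$, locally uniformly in $R\in\cA$.
\end{lemma}

\begin{proof}
For $\lambda,\lambda'\in[0,1]$, evaluate all quantities at $x^1-\lambda h-\lambda'h'$ and at the pair associated with $\lambda\delta+\lambda'\delta'$. Let $L(\lambda,\lambda')$ be the resulting value of \eqref{rho}. We write $\partial,\partial'$ for the derivatives in $\lambda,\lambda'$; they exist by the implicit function theorem in $L^\infty$. Put $A=R_\pi a$, so that $(1+A)^{-1}=1-\cG a$. In this proof, the constants depend only on $W$, $\|r\|_\cA$ and $\|k\|_\cA$. We denote by $\bk_0$ an even positive measure whose mass is such a constant; it will be enlarged finitely many times. Set $e=\bk_0*w$ and $e'=\bk_0*w'$.

\step{Step 1: The solution.} We have $(1+A)\partial\bar q=\partial X-(\partial R_\pi)U(\bar q)$. The integrals of the kernel $|\partial R_\pi|$ over either variable are bounded by $e$. By Lemma~\ref{green},
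\[
|\partial\bar q|,\ |\partial\bar u|,\ |\partial a|\le e,
\]
and the integrals of $|\partial A|$ over either variable are bounded by $e$ as well. Differentiating again,
\[
(1+A)\partial\partial'\bar q=-(\partial R_\pi)a\,\partial'\bar q-(\partial'R_\pi)a\,\partial\bar q-R_\pi\nabla^2U(\partial\bar q,\partial'\bar q).
\]
Hence $|\partial\partial'\bar q|$, $|\partial\partial'\bar u|$ and $|\partial\partial'a|$ are bounded by the deterministic function
\[
\fh=\bk_0*\bigl(|\partial R_\pi|e'+|\partial'R_\pi|e+ee'\bigr),\qquad\|\fh\|_1\le C\langle e,e'\rangle,\quad\|\fh\|_\infty\le Cw_\infty^2 .
\]
It follows that $\iint|\partial\partial'A|\le C\langle e,e'\rangle$.

\step{Step 2: The determinant.} We have $\partial\log\det_2(1+A)=-\tr(\cG a\,\partial A)$, which is at most $C\|e\|_1$ in absolute value because $\cG$ has a bounded kernel. Next,
\[
\partial\partial'\log\det\nolimits_2(1+A)=-\tr(\cG a\,\partial\partial'A)-\tr\bigl((1-\cG a)\,\partial'A\,(1-\cG a)\,\partial A\bigr).
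\]
In each term that contains $\cG$, bound one such factor by $\|k\|_\infty$ and integrate over its two variables. By Step 1, the result is at most $C\langle e,\bk_0*e'\rangle$. The only other term is $\tr(\partial'A\,\partial A)$. Write $\partial A=A_1-\delta V\,a$, where $|A_1(s,s')|\le Ce(s')$, and similarly for $\partial'A$. Each term containing $A_1$ or $A_1'$ is at most $C\langle e,e'\rangle$. Finally, $\tr(\delta V'a\,\delta Va)=0$, because both kernels are causal.

\step{Step 3: Conclusion.} Note that $|\partial Z|\le w$, and that $|\Gamma(0)|\le\|R\|_\cA$ because $\Gamma=-R$ on $\rr_-$. Steps 1 and 2 give (1), and also
\[
|\partial\partial'L|\le\int\fh|Z|+\langle e,\bk_1*e'\rangle,
\]
where $\bk_1=C(1+v)\bk_0+\tau^{-1}|\Xi(s)|\d s$. By the definition of $\rho^\delta$,
\[
\EE\bigl[\rho^\delta\rho^{\delta'}/\rho\bigr]=\EE\Bigl[\rho^{\delta+\delta'}\exp\Bigl(\tau^{-1}(h,h')-\int_0^1\!\!\int_0^1\partial\partial'L\,\d\lambda\,\d\lambda'\Bigr)\Bigr].
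\]
The function $\rho^{\delta+\delta'}$ is a probability density. Under it, and for all $\lambda,\lambda'$, the process $Z$ is within $C(v+w_\infty)$ of one centered Gaussian process with covariance $\tau^{-1}\Xi$. By \eqref{gauss}, the term $\int\fh|Z|$ contributes at most $C(1+v)(1+w_\infty)^2\|\fh\|_1$ to the logarithm of the expectation. This proves (2).
\end{proof}

\subsection{Proof of Proposition~\ref{basic}}

\prt{Part (1)} The operators $D_t$ and $D_t^{-1}$ are uniformly bounded, so the convergence follows from that of $D_t^{-1}$, proved after \eqref{profiles}. The last identity follows from (H2).

\prt{Part (2)} We follow the usual argument~\cite{JPR}. For a map $\psi$, let $\Sigma_\psi$ denote the increment of $\frac12(x,D^{-1}x)$ under $\psi$. The identity $\omega(F)=\omega(\e^{-\Sigma_\psi}F\circ\psi)$ holds for $\psi=\e^{s\cL}$ by~\cite[Proposition 2.1]{JPS1}; here $\Sigma_\psi$ is the time integral of $(x,\varsigma x)$, and $\tr(D\varsigma)=0$ by (H2). By (H2) we also have $Q^*\cL Q=0$. The kick $x\mapsto x+s\cL QU(Q^*x)$ therefore leaves $Q^*x$ unchanged, and the identity holds for it by the Cameron--Martin formula, applied conditionally on $Q^*x$.

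The identity is stable under composition, so it holds for the symmetric Trotter approximations $\psi_n$ of the flow at time $t$. These satisfy $\vartheta\psi_n\vartheta=\psi_n^{-1}$, whence $\Sigma_{\psi_n}\circ\vartheta\circ\psi_n=-\Sigma_{\psi_n}$. Thus $\omega(f(\Sigma_{\psi_n}))=\omega(\e^{-\Sigma_{\psi_n}}f(-\Sigma_{\psi_n}))$ for $f\in C_c(\rr)$. Since $\Sigma_{\psi_n}\to S_t$ almost surely, the same relation holds for $S_t$. By monotone convergence it extends to $f(s)=\e^{-\alpha s}$.\qed

\subsection{Proof of Theorem~\ref{positivity}}

We add rare wave packets of large amplitude. Each of them lowers $S_t$ by an amount that is governed by the harmonic system, while the entropy cost is quadratic in their density.

Take $\tau=m$. Since $D_-^{-1}-D_+^{-1}$ has spectrum of both signs, there is $h\in\cK_0$ with
\[
\gamma:=\int_\rr(\e^{s\cL}h,\varsigma\e^{s\cL}h)\,\d s=\tfrac12\bigl(h,(D_-^{-1}-D_+^{-1})h\bigr)<0 .
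\]
Let $\xi_n$, $1\le n\le t$, be independent Bernoulli variables with mean $\eps$. For $A\ge1$ put $h_\xi=A\sum_n\xi_n\e^{-n\cL}h$. Let $\rho^\xi$ correspond to the perturbation $(h_\xi,0,0)$, and let $\tilde\rho=\EE_\xi\rho^\xi$. The weight of this perturbation is at most $A\sum_n\xi_ng(\cdot-n)$ with $g\in\cA$. By Lemma~\ref{main}(2),
\[
\log\EE\bigl[\rho^\xi\rho^{\xi'}/\rho\bigr]\le C_A\sum_{n,n'}k_{n-n'}\xi_n\xi'_{n'}
\]
for a summable sequence $k_n\ge0$. Averaging the exponential of the right-hand side over $\xi'$ gives at most $\exp(C_A\eps\sum_n\xi_n)$. Averaging over $\xi$ then gives at most $\exp(C_A\eps^2t)$. By Jensen's inequality,
\[
\EE\bigl[\tilde\rho\log(\tilde\rho/\rho)\bigr]\le\log\EE\bigl[\tilde\rho^2/\rho\bigr]\le C_A\eps^2t .
\]
Let $\bar S$ be $S_t$ expressed in the new variables. Since $\EE[\rho\,\e^{-\bar S}]=\e^{e_t(1)}=1$, the entropy inequality gives $\EE[\tilde\rho\bar S]\ge-C_A\eps^2t$.

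On the other hand, let $f=\cO h_\xi$. By \eqref{sigma}, \eqref{paths} and Lemma~\ref{main}(1),
\[
\bar S(x+h_\xi)-\bar S(x)\le\int_0^t(f,\varsigma f)\,\d s+\int_0^t\tilde w\,(1+|Y|)\,\d s,
\]
where $\tilde w$ depends only on $\xi$ and $\|\tilde w\|_1\le CA\sum_n\xi_n$, with $C$ independent of $A$. Averaging over $\xi$, and over $x$ with density $\rho$, we find
\[
\EE[\tilde\rho\bar S]-\omega(S_t)\le\bigl(\eps(\gamma A^2+CA)+C_A\eps^2\bigr)t+o(t).
\]
Choose $A$ so that $\gamma A^2+CA\le-1$. Then $\liminf t^{-1}\omega(S_t)\ge\eps-C_A\eps^2$, which is positive for small $\eps$.\qed

\subsection{Proof of Theorem~\ref{ness}}\label{proofness}

\step{Step 1: Restarting the junction.} Take $\tau=m$. For $0<\ell\le t-\ell_0$ put $z=t-\ell$, and define the perturbation
\begin{equation}\label{cut}
\delta_\ell=\bigl(0,\ -1_{[z-\ell_0,z]},\ G(s-s')1_{\{s>z\}}1_{\{s'<z-\ell_0\}}\bigr).
\end{equation}
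We write $\rho^\ell$ for its density and $w_\ell$ for its weight. The corresponding Volterra equation in \eqref{two} agrees with \eqref{volterra} before time $z-\ell_0$. After time $z$, it describes the system in which the anharmonic force is switched on at time $z$. The pair associated with $\delta_\ell+\delta_{\ell'}$ is admissible, and
\begin{equation}\label{weights}
w_\ell\le1,\qquad w_\ell(s)\le1_{\{|s-z|\le\ell_0\}}+\int_{|s-z|}^\infty|G|,\qquad\|w_\ell\|_1\le\ell_0+2\int_0^\ell\!\!\int_s^\infty|G(s')|\,\d s'\,\d s .
\end{equation}

\step{Step 2: Restarting at a random time.} We claim that for all $\eps>0$ and $\ell_1\ge\ell_0$ there is a probability measure $\mathsf p$ on a bounded interval $[\ell_1,\ell_2]$ such that
\begin{equation}\label{restart}
\EE\Bigl|\rho-\int\rho^\ell\,\mathsf p(\d\ell)\Bigr|\le\eps\qquad\text{for all }t\ge2\ell_2 .
\end{equation}
By the Cauchy--Schwarz inequality and Lemma~\ref{main}(2), the square of the left-hand side is at most
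\begin{equation}\label{second}
\iint\EE\bigl[\rho^\ell\rho^{\ell'}/\rho\bigr]\,\mathsf p(\d\ell)\mathsf p(\d\ell')-1\le\iint\e^{4\langle w_\ell,\bk*w_{\ell'}\rangle}\,\mathsf p(\d\ell)\mathsf p(\d\ell')-1 .
\end{equation}
By (H5), we can fix $\fa'>\fa$ such that $p:=8\fa'^2\bk(\rr)<1$.

Suppose first that $\ell,\ell'\in[n,2n]$ with $n$ large. By \eqref{weights}, $w_\ell(s)\le\fa'|s-z|^{-1/2}$ outside a bounded neighborhood of $z$, and $\|w_{\ell'}\|_1\le C\sqrt n$. Treating the regions $|s-z|\le n$ and $|s-z|>n$ separately, we get for every $r\in\rr$
\[
\int w_\ell(s)w_{\ell'}(s-r)\,\d s\le C+2\fa'^2\log_+\frac n{|\ell'-\ell-r|}.
\]
Jensen's inequality for the normalized measure $\bk$ now gives
\begin{equation}\label{same}
\frac1{n^2}\int_n^{2n}\!\!\int_n^{2n}\e^{4\langle w_\ell,\bk*w_{\ell'}\rangle}\d\ell\,\d\ell'\le C\sup_r\frac1{n^2}\int_n^{2n}\!\!\int_n^{2n}\Bigl(1+\frac n{|\ell'-\ell-r|}\Bigr)^p\d\ell\,\d\ell'\le C_2,
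\end{equation}
with $C_2$ independent of $n$ and $t$.

Next, fix $n$ and let $\ell'\to\infty$. The functions $w_\ell(t-\cdot)$, $\ell\le2n$, are dominated by one integrable function that does not depend on $t$. By \eqref{weights}, the functions $(\bk*w_{\ell'})(t-\cdot)$ are bounded and tend to zero pointwise, uniformly in $t$. Hence $\langle w_\ell,\bk*w_{\ell'}\rangle\to0$, uniformly in $\ell\le2n$ and $t$.

Let $\mathsf p$ be the average of the uniform distributions on intervals $[n_i,2n_i]$, $i=1,\dots,i_0$. If $n_1\ge\ell_1$ is large and the $n_i$ increase fast enough, then \eqref{second} is at most $C_2/i_0+\eps^2/2$. Taking $i_0$ large proves \eqref{restart}.

\step{Step 3: Reduction to the harmonic path.} Let $F$ be a Lipschitz observable with $|F|\le1$ that involves only non-positive times. Evaluate $F_t$ on the restarted path $Y+H*(1_{[z,t]}u)$, and average over $\ell$ with respect to $\mathsf p$. By Gronwall's inequality, the result has the form $\tilde F(Y(t+\cdot))$, where $\tilde F$ is a Lipschitz function on $C[-\ell_2,0]$ that does not depend on $t$.

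Let $\Theta$ be a function with $|\Theta|\le1$, Lipschitz in the supremum norm, either of the path $Px_s$ for $s\le t-2\ell_2$ or of the path $Y(s)$ for $s\ge t$. In the original variables, $\Theta$ is not affected by the restart. We claim that, for all $t\ge2\ell_2$,
\begin{equation}\label{replace}
\bigl|\omega(\Theta F_t)-\omega\bigl(\Theta\tilde F(Y(t+\cdot))\bigr)\bigr|\le2\eps ,
\end{equation}
provided that $\ell_1$ is large enough in terms of $\eps$, $F$, $P$ and the Lipschitz constant of $\Theta$. To see this, write the first expectation in the new variables for $\pi=(1,0)$, and the second, for each $\ell$, in the new variables for the pair \eqref{cut}. By \eqref{paths} and Lemma~\ref{main}(1), the paths entering the two integrands differ at time $s$ by at most
\begin{equation}\label{difference}
\bigl((|\Gamma_P|+|H|)*\bk*w_\ell\bigr)(s)+C1_{\{s>z\}}\int_{s-z}^\infty|H| .
\end{equation}
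By \eqref{weights}, this tends to zero as $|s-z|\to\infty$, uniformly in $\ell$ and $t$. For large $\ell_1$ the integrands therefore differ by at most $\eps$, and \eqref{restart} gives \eqref{replace}.

\step{Step 4: Conclusion.} By Proposition~\ref{basic}(1), the smooth Gaussian process $Y(t+\cdot)$ converges in law, locally uniformly, to the stationary process associated with $D_+$. By Lemma~\ref{local}, it is asymptotically independent of $Y(t'+\cdot)$ as $t-t'\to\infty$.

Taking $\Theta=1$ in \eqref{replace}, we see that $\omega(F_t)$ satisfies the Cauchy criterion. For $\phi\in\cK_0$, the variables $(\phi,x_t)$ and their time derivatives are sums of a Gaussian term of bounded variance and a bounded term. Hence the processes $(\phi,x_{t+\cdot})$ converge jointly in law, locally uniformly and with all moments. The limit $\omega_+$ is stationary and solves \eqref{eom}.

Taking for $\Theta$ a Lipschitz function of $Px$, we get $\omega(\Theta F_t)\to\omega(\Theta)\omega_+(F)$. As $P$ varies, such functions span a dense subspace of $L^1(\omega)$. This proves Part~(1).

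Now apply \eqref{replace} twice: first to $F_t$ with $\Theta=F'_{t'}$, and then to $F'_{t'}$ with $\Theta=\tilde F(Y(t+\cdot))$. This gives
\[
\omega(F'_{t'}F_t)\to\omega_+(F')\omega_+(F)\qquad\text{as }t'\to\infty\text{ and }t-t'\to\infty .
\]
By the moment bounds, this extends to all observables. Letting $t'\to\infty$ first, we obtain Part~(2). Taking $F=F'=\sigma$, we obtain the $L^2$ convergence in Part~(3). The other assertions of Part~(3) follow from Birkhoff's theorem and Theorem~\ref{positivity}.\qed

\subsection{Proof of Theorem~\ref{ES}}

Let $\omega^\sharp$ be the centered Gaussian measure with covariance $D^\sharp$, as in Section~\ref{aux}. We prove the Large Deviation Principle for the dynamics \eqref{duhamel} started from $\omega^\sharp$. The lower bound requires two generalizations of the functional $e_t$.

\begin{proposition}\label{pressure}
There is a finite convex function $e$ on $J\cup J_+$ such that the following holds for $\alpha\in J^\sharp$.
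\begin{enumerate}[\rm(1)]
\item If $\lambda\in[0,1]$ and $\alpha_1,\alpha_2$ are close enough to $\alpha$, then
\[
\lim_{t\to\infty}\frac1t\log\omega^\sharp\bigl(\e^{-\alpha_1S_{\lambda t}-\alpha_2(S_t-S_{\lambda t})}\bigr)=\lambda e(\alpha_1)+(1-\lambda)e(\alpha_2).
\]
\item Let $g\in\cK$, and let $(g_t,B)$ be either $(g,B_{\rm in})$ or $(\e^{-t\cL}g,B_{\rm out})$. Then
\[
\lim_{t\to\infty}\frac1t\log\omega^\sharp\bigl(\e^{-\alpha S_t+\sqrt t(g_t,x)}\bigr)=e(\alpha)+\tfrac12\bigl(g,B(\alpha)^{-1}g\bigr).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We treat both parts together, with $g=0$ in (1) and $\alpha_1=\alpha_2=\alpha$ in (2). Let $\chi=\alpha_11_{[0,\lambda t]}+\alpha_21_{(\lambda t,t]}$ and $\mu=\mu^\sharp+\chi$. By Lemma~\ref{domain} and the boundedness of $\cO$, we have $B[\mu]\ge c>0$ for large $t$.

\step{Step 1: The Gaussian factor.} The expectation to be computed equals
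\[
\mathcal Z_t\,\exp\bigl(\tfrac t2(g_t,B[\mu]^{-1}g_t)\bigr)\,\EE\,\e^\Psi,\qquad\Psi=-\int_0^t\chi\,\bigl(\sigma_s-(Y,\varsigma Y)\bigr)\d s .
\]
Here $\mathcal Z_t=\omega^\sharp(\exp(-\int\chi(Y,\varsigma Y)))$, and $\EE$ refers to the Gaussian measure with covariance $B[\mu]^{-1}$ and mean $\sqrt tB[\mu]^{-1}g_t$. By \eqref{inout}, the second factor gives the last term in (2). For the first factor, interpolation gives
\[
\log\mathcal Z_t=-\int_0^1\!\!\int_0^t\chi(s)\,\tr\bigl(\varsigma\,\e^{s\cL}B[\mu^\sharp+\theta\chi]^{-1}\e^{-s\cL}\bigr)\d s\,\d\theta .
\]
By \eqref{profiles}, the operator multiplying $\varsigma$ converges strongly to $\bar B(\theta\chi(s))^{-1}$ as the distance from $s$ to $\{0,\lambda t,t\}$ tends to infinity. Thus $t^{-1}\log\mathcal Z_t\to\lambda e_0(\alpha_1)+(1-\lambda)e_0(\alpha_2)$, where $e_0(\alpha)=-\int_0^\alpha\tr(\varsigma\bar B(\alpha')^{-1})\d\alpha'$.

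Let $f$ be the mean of $Y$. By \eqref{inout}, $t^{-1/2}f$, or its translate by $t$, converges in $L^2(\rr)$. Therefore
\begin{equation}\label{mean}
\|f\|_{L^1[0,t]}=o(t).
\end{equation}
Since $Px_s-Y(s)$ is bounded, $|\Psi|\le C\int_0^t(1+|Y|)$, and \eqref{gauss} gives $\log\EE\,\e^{\pm3\Psi}\le Ct$. It remains to show that $t^{-1}\log\EE\,\e^\Psi$ has a limit of the form $\lambda e_1(\alpha_1)+(1-\lambda)e_1(\alpha_2)$, where $e_1$ does not depend on $g$ or on the choice of $D^\sharp$.

\step{Step 2: Periodic restarts.} Divide $[0,t]$ into blocks $E_j$ of length $L>\ell_0$. Let $\eta=0$ on the last $\ell_0$ units of time of each block, and $\eta=1$ elsewhere. Let $V(s,s')=G(s-s')\eta(s')$ if $s,s'$ lie in different blocks, and $V=0$ otherwise. The pair $\pi=(\eta,V)$ is admissible, and its Volterra equation decouples over the blocks. Define $\Psi^L$ like $\Psi$, with $U(q)$ replaced by $u$ and, on $E_j$, with $Px_s$ replaced by $Y+H*(1_{E_j}u)$.

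The weight of the perturbation $(0,\eta-1,V)$ is bounded. Since $G$ is integrable, its integral is at most $\eps_Lt$ for large $t$, where $\eps_L\to0$ as $L\to\infty$. We apply Section~\ref{change} to the Gaussian measure of Step 1, and denote expressions in the new variables by a bar. By \eqref{paths}, Lemma~\ref{main}(1) and the integrability of $H$,
\[
|\bar\Psi^L-\bar\Psi|+|\log\rho_\pi-\log\rho|\le\int_0^t\tilde w\,(1+|Y|+|Z|)\,\d s,
\]
where $\tilde w$ is deterministic, $\tilde w\le C$ and $\|\tilde w\|_1\le\eps_Lt$, with a new $\eps_L\to0$. We use \eqref{gauss}, \eqref{mean} and Lemma~\ref{holder} under the density $\rho$, and get
\begin{equation}\label{stepL}
\lim_{L\to\infty}\limsup_{t\to\infty}\frac1t\bigl|\log\EE\,\e^{\Psi}-\log\EE\,\e^{\Psi^L}\bigr|=0 .
\end{equation}

\step{Step 3: Independent groups of blocks.} Fix $L$. A complete block $E_j$ on which $\chi=\alpha_i$ contributes $-\alpha_i\Phi(Y|_{E_j})$ to $\Psi^L$, where $\Phi$ is a fixed functional. It satisfies $|\Phi(Y)|\le C\int(1+|Y|)$. For two inputs $Y,Y'$ on a block, Gronwall's inequality and the boundedness of $U$ give $\|u-u'\|_1+\|u-u'\|_2^2\le C_L\|Y-Y'\|_1$. Hence, for every $\theta>0$,
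\begin{equation}\label{Phi}
|\Phi(Y)-\Phi(Y')|\le\theta\|Y'\|_2^2+C_{L,\theta}\|Y-Y'\|_1 .
\end{equation}

Form groups of $n^2$ consecutive blocks, separated by gaps of $n$ blocks. Discard the groups that come within distance $nL$ of $0$, $\lambda t$ or $t$. Let $E$ be the union of the remaining groups; its complement in $[0,t]$ has measure at most $t/n+o(t)$. The covariance of $Y$ on $L^2(E)$ is $C_E=1_EC[\mu]1_E$. Let $C'_E$ be the direct sum, over the groups, of the compressions of $C[\alpha_i-1_{\rr_-}]$, where $\alpha_i$ is the value of $\chi$ on the group. These are covariances of stationary processes, since $\bar B(\alpha_i)$ commutes with $\cL$.

We claim that $\|C_E-C'_E\|\le\eps_n$, where $\eps_n\to0$ as $n\to\infty$. For the diagonal blocks this is Lemma~\ref{local}(2). The off-diagonal part of $C_E$ is the average of $1_E\varphi[\varphi,C[\mu]]1_E$, where $\varphi$ takes independent uniform values $\pm1$ on the groups and is affine in between. It is small by Lemma~\ref{local}(1).

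Realize $Y=f+C_E^{1/2}\zeta$ and $Y'=(C'_E)^{1/2}\zeta$ on $E$ with the same white noise $\zeta$. Since $\|C_E^{1/2}-(C'_E)^{1/2}\|^2\le\eps_n$, the covariance of $Y-f-Y'$ has norm at most $\eps_n$. On each group, $Y-f$ and $Y'$ have derivatives of bounded variance. Approximating them by their averages over intervals of length $L/p$, $p\in\mathbb N$, we get
\[
\EE\|Y-f-Y'\|_2^2\le C_L(p^{-2}+p\eps_n)\,t .
\]
With \eqref{gauss} and \eqref{mean}, this shows that for every $\lambda'>0$
\[
\lim_{n\to\infty}\limsup_{t\to\infty}\frac1t\log\EE\,\e^{\lambda'\|Y-Y'\|_{L^1(E)}}=0 .
\]
Moreover, $\log\EE\exp(\lambda'\theta\|Y'\|_2^2)\le C\lambda'\theta t$ if $\lambda'\theta$ is small. By \eqref{gauss}, the blocks outside $E$ contribute at most $C_{\lambda'}t/n+o(t)$ to the logarithmic exponential moments of order $\lambda'$. Let $\Psi^{L,n}$ be the sum of the terms $-\alpha_i\Phi(Y'|_{E_j})$ over the blocks in $E$. From \eqref{Phi} and Lemma~\ref{holder}, choosing $\lambda'$ large, then $\theta$ small, then $n$ large, we obtain
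\begin{equation}\label{stepn}
\lim_{n\to\infty}\limsup_{t\to\infty}\frac1t\bigl|\log\EE\,\e^{\Psi^L}-\log\EE\,\e^{\Psi^{L,n}}\bigr|=0 .
\end{equation}

The groups are independent for $Y'$. Hence $t^{-1}\log\EE\exp\Psi^{L,n}\to\lambda e_{L,n}(\alpha_1)+(1-\lambda)e_{L,n}(\alpha_2)$, where $e_{L,n}$ depends neither on $g$ nor on $D^\sharp$. By \eqref{stepL} and \eqref{stepn}, the limit of $t^{-1}\log\EE\,\e^\Psi$ exists and has the required form. The function $e=e_0+e_1$ is convex on each of the overlapping intervals $J$ and $J_+$, as a limit of convex functions.
\end{proof}

\prt{Parts (1) and (3)} Part (1) follows from Propositions~\ref{pressure} and~\ref{basic}(2). Part (3) follows by substituting $1-\alpha$ for $\alpha$ in the definition of $I$.

\prt{Part (2)} Let $I^\sharp(s)=\sup_{\alpha\in J^\sharp}(-\alpha s-e(\alpha))$. Since $J^\sharp$ is a bounded neighborhood of $0$, this function is finite and continuous, and it has compact level sets. The upper bound for closed sets follows from Chebyshev's inequality. For the lower bound, we must show that the lower semicontinuous function
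\[
\underline I(s)=-\lim_{\eps\to0}\liminf_{t\to\infty}\frac1t\log\omega^\sharp\bigl(|S_t/t-s|<\eps\bigr)
\]
satisfies $\underline I\le I^\sharp$.

We use the tilting step in the proof of the G\"artner--Ellis theorem~\cite[Section 2.3]{DZ}, in the following form. Let $\zeta_t$ be random vectors. Suppose that $\Lambda(\theta)=\lim t^{-1}\log\EE\,\e^{t\theta\cdot\zeta_t}$ exists near $\theta_0$ and is differentiable at $\theta_0$, with gradient $\zeta_0$. Then $\zeta_t$ lies in any given neighborhood of $\zeta_0$ with probability at least $\exp(-t(\theta_0\cdot\zeta_0-\Lambda(\theta_0))+o(t))$.

\step{Step 1: Slopes of $e$.} Suppose that $-s$ lies between the left and right derivatives of $e$ at some $\alpha\in J^\sharp$. Let $\alpha_1<\alpha<\alpha_2$ be nearby points where $e$ is differentiable, and put $s_i=-e'(\alpha_i)$. Proposition~\ref{pressure}(1) gives, for every $\lambda\in[0,1]$,
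\[
\underline I\bigl(\lambda s_1+(1-\lambda)s_2\bigr)\le\lambda\bigl(-\alpha_1s_1-e(\alpha_1)\bigr)+(1-\lambda)\bigl(-\alpha_2s_2-e(\alpha_2)\bigr).
\]
Let $\alpha_1,\alpha_2\to\alpha$, with $\lambda$ chosen so that $\lambda s_1+(1-\lambda)s_2\to s$. We obtain $\underline I(s)\le-\alpha s-e(\alpha)\le I^\sharp(s)$.

\step{Step 2: The affine parts.} Otherwise, $-s$ is larger than all slopes of $e$ on $J^\sharp$, or smaller than all of them. The two cases are symmetric, and we consider the first. Let $\alpha^*=\sup J^\sharp$ and $\alpha<\alpha^*<\alpha'$, where $\alpha\in J^\sharp$ and $e$ is differentiable at $\alpha$.

The operators $B_{\rm in}$ and $B_{\rm out}$ are affine in $\alpha$ and strictly positive at $0$. If both were non-negative at $\alpha'$, then $J^\sharp$ would contain $[0,\alpha')$. So for one of them, say $B$, there is $h\in\cK$ with $(h,B(\alpha')h)<0$. Put $g=B(\alpha)h$ and $r(\cdot)=\frac12(g,B(\cdot)^{-1}g)$. Then
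\[
r(\alpha)-(\alpha'-\alpha)r'(\alpha)=\tfrac12(h,B(\alpha')h)<0 .
\]
In particular $r'(\alpha)>0$, and we may scale $h$ so that $r'(\alpha)=-s-e'(\alpha)$. By Proposition~\ref{pressure}(2), the vector $(-S_t/t,(g_t,x)/\sqrt t)$ has the limiting generating function $(\alpha,\theta)\mapsto e(\alpha)+\theta^2r(\alpha)$. Its gradient at $(\alpha,1)$ is $(-s,2r(\alpha))$. Hence
\[
\underline I(s)\le-\alpha s-e(\alpha)+r(\alpha)\le I^\sharp(s)+(\alpha'-\alpha)\bigl(-s-e'(\alpha)\bigr).
\]
The last factor is positive and decreases as $\alpha$ increases. Letting $\alpha\uparrow\alpha^*$ and $\alpha'\downarrow\alpha^*$ gives $\underline I(s)\le I^\sharp(s)$.

This proves the Large Deviation Principle under $\omega^\sharp$. Since $I^\sharp$ is continuous, the upper and lower bounds agree on open sets.\qed

\subsection{Proof of Theorem~\ref{GC}}

We have just proved the Large Deviation Principle with rate function $I_+$ for the dynamics started from the Gaussian measure $\omega^{D_+}$ with covariance $D_+$. It remains to transfer it to $\omega_+$.

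Let $F:\rr\to\rr$ be bounded and Lipschitz, and let $z\ge\ell_0$. On the interval $[0,z+t]$ consider the perturbation \eqref{cut} that restarts the junction at time $z$. After that time, the restarted system is the solution of \eqref{eom} started from the Gaussian measure $\omega^{D_z}$ with covariance $D_z$. By \eqref{weights}, the weight of this perturbation is bounded and has integral $o(t)$, uniformly in $z$.

We compare the original and the restarted systems in the new variables. By \eqref{difference} and Lemma~\ref{main}(1), their entropy productions during $[z,z+t]$, and the logarithms of their densities, differ by at most $\int\tilde w(1+|Y|+|Z|)$. Here $\tilde w$ is deterministic and bounded, and $\|\tilde w\|_1=o(t)$ uniformly in $z$. By \eqref{gauss} and Lemma~\ref{holder},
\[
\lim_{t\to\infty}\,\sup_{z\ge\ell_0}\,\frac1t\Bigl|\log\omega\bigl(\e^{tF((S_{z+t}-S_z)/t)}\bigr)-\log\omega^{D_z}\bigl(\e^{tF(S_t/t)}\bigr)\Bigr|=0 .
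\]
Let $z\to\infty$ at fixed $t$. By Theorem~\ref{ness} and Proposition~\ref{basic}(1), the two expectations converge to the expectations of $\e^{tF(S_t/t)}$ under $\omega_+$ and under $\omega^{D_+}$. The Laplace asymptotics of $S_t/t$ under these two measures therefore coincide for all bounded Lipschitz $F$. For a rate function with compact level sets, the Laplace principle for such $F$ is equivalent to the Large Deviation Principle~\cite[Section 1.2]{DE}. This proves the first assertion. The second follows from the upper bounds and Theorem~\ref{ness}(3).\qed

\end{document}
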